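\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Interpolation of entropy numbers]{Interpolation of entropy numbers on\\ weighted spaces: the Riesz--Thorin inequality}
\author{Claude}
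\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz--Thorin theorem interpolates the norm of an operator between Lebesgue spaces, and Krasnosel'skii's theorem interpolates its compactness. The question whether the entropy numbers $e_n$, which measure the degree of compactness, interpolate in the same way goes back to work of Peetre and Triebel. For the real method, Edmunds and Netrusov showed that they do not. We prove that in the Riesz--Thorin setting they do, up to a fixed dilation of the index:
\[
  e_{80n}(T:L^{p_\theta}\to L^{q_\theta})\leq C\,e_n(T:L^{p_0}\to L^{q_0})^{1-\theta}e_n(T:L^{p_1}\to L^{q_1})^{\theta}.
\]
All exponents in $[1,\infty]$ and arbitrary weights are allowed. As applications, we obtain the same inequality along the Lions--Peetre scales of arbitrary Banach couples, and we show that rates of compactness extrapolate from one space with a Muckenhoupt weight to all of them.
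\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Krasnosel'skii \cite{Kr}, an operator that is compact from $L^{p_0}$ to $L^{q_0}$ and bounded from $L^{p_1}$ to $L^{q_1}$ is compact between the intermediate spaces of the Riesz--Thorin theorem. The standard measure of {\em how} compact an operator $T:X\to Y$ is consists of its entropy numbers: $e_n(T:X\to Y)$ is the infimum of the radii $\eps$ for which the image of the unit ball can be covered by $2^{n-1}$ balls of radius $\eps$. Their interpolation has been studied since Peetre \cite{Pee} and Triebel \cite{Tri}, and it is well understood when one of the two couples reduces to a single space:

\begin{theorem}[\cite{Pie}, Section 12.1, and \cite{ET}, Section 1.3.2]\label{thm:known}
Let $T$ be a bounded operator from a Banach couple $(X_0,X_1)$ to a Banach couple $(Y_0,Y_1)$, and let $X_\theta,Y_\theta$ be the complex interpolation spaces. If $X_0=X_1$ or $Y_0=Y_1$, then
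\begin{equation*}
  e_{m+n-1}(T:X_\theta\to Y_\theta)\leq 2\,e_m(T:X_0\to Y_0)^{1-\theta}e_n(T:X_1\to Y_1)^{\theta}.
\end{equation*}
\end{theorem}

The interpolation problem for entropy numbers asks for an estimate of this kind when both the domain and the target vary. For the real method, it was answered in the negative by Edmunds--Netrusov \cite{EN}. For the complex method, positive results for couples of Hilbert spaces are due to Szwedek \cite{Sz18}; see also Masty{\l}o--Szwedek \cite{MS}. To the best of our knowledge, the problem has remained open for Lebesgue spaces, even when $T$ is only assumed to be bounded at one of the endpoints. We solve it in this setting:

\begin{theorem}\label{thm:main 1}
Let $p_0,p_1,q_0,q_1\in[1,\infty]$, $\theta\in(0,1)$ and
\begin{equation*}
  \frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad \frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.
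\end{equation*}
If a linear operator $T$ is bounded from $L^{p_j}$ to $L^{q_j}$ for $j=0,1$, then
\begin{equation*}
  e_{80n}(T:L^{p_\theta}\to L^{q_\theta})\leq C\,e_n(T:L^{p_0}\to L^{q_0})^{1-\theta}e_n(T:L^{p_1}\to L^{q_1})^{\theta}
\end{equation*}
for all $n\geq1$, where $C$ depends only on $\theta,p_0,p_1$. The same holds for the weighted and vector-valued spaces described in Theorem \ref{thm:main}.
\end{theorem}

No regularity of the sequences $(e_n)$ is assumed, and there is no logarithmic loss. The factor $80$ is not optimised and is invisible for power-type rates of decay. We do not know whether the exact index $m+n-1$ of Theorem \ref{thm:known} can always be reached.

Much more was known about the limit $\lim_n e_n(T)$, the measure of non-compactness, and about the essential norm; see \cite{CFM,Sz15} and the recent works of Masty{\l}o--da Silva \cite{MdS} and Mar\'in \cite{Mar}. These quantities vanish for every compact operator, so they give no rate. For the qualitative question of Calder\'on about arbitrary couples, which we do not address, see \cite{CK,CR}.

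Our weighted applications build on the extrapolation of compactness by Hyt\"onen--Lappas \cite{HL1,HL2}. They never describe the compact sets of a weighted space. Instead, they prolong a segment of spaces until the space of interest is an interior point, and let interpolation do the rest. The present paper relates to this idea, and to other earlier ones, as follows:
\begin{itemize}
  \item We also avoid compactness criteria and finite rank approximations. We cut a function into levels and, when $p_0\neq p_1$, measure the pieces in $L^1$ and $L^\infty$. This allows us to combine pieces of different functions. Decompositions into levels are a familiar tool of the qualitative theory; see Cobos--Peetre \cite{CP}, Cwikel \cite{Cw} and Cwikel--Kalton \cite{CK}.
  \item The new ingredient is a counting argument, Proposition \ref{prop:main}, which treats all levels for the price of a single covering. It borrows the duality of fractional coverings and packings \cite{Lov,MP} and the exponential weights of rate distortion theory \cite{Ber}.
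  \item Together with the key lemma of \cite{HL2}, our theorem makes the extrapolation of compactness quantitative. For an operator that is bounded on all $L^p(w)$ with $w\in A_p$, polynomial decay of the entropy numbers holds on all of these spaces or on none of them.
\end{itemize}

Here is the plan of the paper. Section \ref{section 2} contains the definitions and the full statement of the main result. In Section \ref{section 3} we deduce it from three auxiliary results, whose proofs occupy Sections \ref{section 4} and \ref{section 5}. Sections \ref{section 6}--\ref{section 8} give applications to {\em Lions--Peetre spaces}, to {\em Muckenhoupt weights} and to {\em commutators of Riesz transforms}.

\subsection*{Notation} Scalars may be real or complex. Measure spaces are $\sigma$-finite, and a weight is a measurable function with values in $(0,\infty)$. We write $B_X$ for the closed unit ball of $X$, $1_E$ for the indicator of $E$ and $\#\cA$ for the cardinality of $\cA$. The notation $f\lesssim g$ stands for $f\leq Cg$ with a constant that depends only on the exponents and interpolation parameters.

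\section{Preliminaries and the full statement of the main result}\label{section 2}

\begin{definition}
For a bounded operator $T:X\to Y$ and $n\geq1$, we set
\begin{equation*}
  e_n(T:X\to Y):=\inf\Big\{\eps>0:\ T(B_X)\subset\bigcup_{i=1}^{2^{n-1}}(y_i+\eps B_Y)\text{ for some }y_i\in Y\Big\}.
\end{equation*}
\end{definition}

The sequence $(e_n)$ is non-increasing, $e_1=\|T\|$, and $T$ is compact exactly when $e_n\to0$.

\begin{definition}
Given exponents $p_0,p_1\in[1,\infty]$ and weights $v_0,v_1$ on a measure space $(\Omega,\mu)$, we put
\begin{equation*}
  \frac1{p_t}=\frac{1-t}{p_0}+\frac{t}{p_1},\qquad v_t=v_0^{1-t}v_1^t,\qquad \Norm{x}{X_t}=\big\||x|v_t\big\|_{L^{p_t}(\mu)},\qquad t\in[0,1].
\end{equation*}
The resulting family of Banach spaces $(X_t)$ is a {\em Lebesgue scale}. It is called {\em scalar} if $x$ ranges over scalar measurable functions. It is called {\em vector-valued} if $\Omega=\Z$, the value $x(i)$ lies in a given Banach space $E_i$, and $|x|(i):=\Norm{x(i)}{E_i}$.
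\end{definition}

In its general form, our main result reads as follows:

\begin{theorem}\label{thm:main}
Let $(X_t)$ be a Lebesgue scale with exponents $p_0,p_1$, let $(Y_t)$ be any Lebesgue scale, and let $T:X_0+X_1\to Y_0+Y_1$ be linear and
\begin{equation*}
  \text{bounded}\quad T:X_j\to Y_j\quad\text{for}\quad j=0,1.
\end{equation*}
Then, for all $\theta\in(0,1)$ and $n\geq1$,
\begin{equation}\label{eq:main}
  e_{80n}(T:X_\theta\to Y_\theta)\leq C\,e_n(T:X_0\to Y_0)^{1-\theta}e_n(T:X_1\to Y_1)^{\theta}
\end{equation}
with $C=C(\theta,p_0,p_1)$, in both of the following cases:
\begin{enumerate}[(1)]
  \item $(X_t)$ is scalar and $p_0,p_1\in[1,\infty]$;
  \item $(X_t)$ is vector-valued and $p_0,p_1\in[1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Write $e_n(T_t)=e_n(T:X_t\to Y_t)$.
\begin{enumerate}[(1)]
  \item Since $e_n(T_1)\leq\|T_1\|$, we obtain $e_{80n}(T_\theta)\lesssim e_n(T_0)^{1-\theta}\|T_1\|^\theta$, a quantitative form of Krasnosel'skii's theorem.
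  \item If $e_n(T_j)=O(n^{-\gamma_j})$, then $e_n(T_\theta)=O(n^{-(1-\theta)\gamma_0-\theta\gamma_1})$. This exponent is attained by the embeddings of $\ell^2$ into $\ell^2$ with the weights $i^{-\gamma_j}$. By H\"older's inequality, $(e_n(T_j))\in\ell^{r_j}$ for $j=0,1$ implies $(e_n(T_\theta))\in\ell^{r}$, where $1/r=(1-\theta)/r_0+\theta/r_1$.
\end{enumerate}
\end{remark}

\section{Proof of the main result via two eliminations}\label{section 3}

We measure sizes by functionals that can be added up over the levels. The following notion is a variant of that of Musielak--Orlicz \cite{MO}.

\begin{definition}
A {\em modular} on a real vector space $V$ is an even function $a:V\to[0,\infty]$ such that $a(0)=0$ and, for $x,y\in V$ and $t\in(0,1]$,
\begin{equation}\label{eq:mod}
  a(tx)\leq\sqrt t\,a(x),\qquad a(tx+(1-t)y)\leq a(x)+a(y).
\end{equation}
\end{definition}

Every even convex function $a:V\to[0,\infty]$ with $a(0)=0$ is a modular. Sums of modulars, their infimal convolutions and their compositions with linear maps are modulars. By induction, finite sums satisfy
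\begin{equation}\label{eq:modsum}
  a\Big(\sum_i t_ix_i\Big)\leq\sum_i a(x_i)\qquad\text{if}\quad \sum_i|t_i|\leq1.
\end{equation}
We also note that $\sum_k a_k(x_k)\leq B$ with $B\geq1$ implies $\sum_k a_k(x_k/B^2)\leq1$.

In the next proposition, the indices $j,k$ run over a fixed finite interval of integers, $a_k$ are modulars on $V$, and $\delta>0$. A sequence $(\xi_k)$ in $V$ is called {\em admissible} according to either one of the following conventions:
\begin{enumerate}[(i)]
  \item Every sequence is admissible.
  \item The space $V$ consists of real measurable functions and is closed under multiplication by indicators, and $a_k(1_E\xi)\leq a_k(\xi)$ always holds. A sequence is admissible if $\xi_k\cdot\sum_{j<k}\delta^j\xi_j\leq0$ almost everywhere, for every $k$.
\end{enumerate}
The second convention is only needed for the endpoint $L^\infty$.

\begin{proposition}\label{prop:main}
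Let $T:V\to W$ be a linear map of real vector spaces, let $a_k$ be modulars on $V$ and $c_k$ modulars on $W$, and let $0<\delta\leq10^{-6}$ and $n\geq1$. Suppose that there is a set $\cC\subset W$ with $\#\cC\leq e^n$ such that, for every admissible sequence with $\sum_k a_k(\xi_k)\leq2$, some $z\in\cC$ satisfies
\begin{equation}\label{eq:hyp}
  \sum_k c_k\Big(\delta^{-k}\Big[T\Big(\sum_j\delta^j\xi_j\Big)-z\Big]\Big)\leq1.
\end{equation}
Let $x^\alpha=\sum_k x_k^\alpha$, $\alpha\in\cA$, be a finite family with $\sum_k a_k(x_k^\alpha)\leq1$. Then there is $\cA'\subset\cA$ with $\#\cA'\geq e^{-13n}\#\cA$ such that, for all $\alpha,\beta\in\cA'$, we can write
\begin{equation*}
  x^\alpha-x^\beta=C_1\sum_k\zeta_k,\qquad \zeta_k=\sum_{j\geq k}\zeta_{k,j},\qquad\zeta_{k,j}\in V,
\end{equation*}
where $C_1$ is an absolute constant and
\begin{equation}\label{eq:concl}
  \sum_k\sum_{j\geq k}a_j(2^{j-k}\zeta_{k,j})+\sum_k c_k(T\zeta_k)\leq1.
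\end{equation}
\end{proposition}

The point is that the proportion $e^{-13n}$ does not depend on the number of levels. The proof is given in Section \ref{section 5}.

We now fix the data of Theorem \ref{thm:main}. Exchanging the endpoints if necessary, we assume that $p_0\leq p_1$. We define $\Lambda>1$ by
\begin{equation*}
  \max(\Lambda^{-\theta},\Lambda^{\theta-1})=10^{-6}.
\end{equation*}
In case (1), an element of $X_t$ is called {\em real} if it is real-valued. In case (2), all elements are called real. Let $V$ be the space of real elements of $X_0\cap X_1$, and let $W=Y_0+Y_1$. Both are regarded as real vector spaces. The next two lemmas, proved in Section \ref{section 4}, supply the modulars.

\begin{lemma}\label{lem:X}
There are modulars $a_k$ $(k\in\Z)$ on $V$ with $a_k(1_E\xi)\leq a_k(\xi)$, and a constant $C_X=C_X(\theta,p_0,p_1)$, with the following properties:
\begin{enumerate}[(a)]
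  \item Every real $x\in B_{X_\theta}$ is the sum of a series $\sum_k x_k$, convergent in $X_0+X_1$, with $x_k\in V$ and $\sum_k a_k(x_k)\leq1$.
  \item Let $(\xi_k)$ be a finite sequence with $\sum_k a_k(\xi_k)\leq1$. Then
  \begin{equation*}
    \Big\|\sum_k\Lambda^{(j-\theta)k}\xi_k\Big\|_{X_j}\leq C_X
  \end{equation*}
  holds for $j=0$, and also for $j=1$ unless $p_0<p_1=\infty$. In this exceptional case, we have $\big\|\max_k\Lambda^{(1-\theta)k}|\xi_k|\big\|_{X_1}\leq C_X$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Y}
There are modulars $c^0_k,c^1_k$ $(k\in\Z)$ on $W$ with $c^1_k\leq c^1_{k+1}$ and the following properties:
\begin{enumerate}[(a)]
  \item If $j\in\{0,1\}$ and $\Norm{r}{Y_j}\leq(16\Lambda)^{-1}$, then $\sum_k c^j_k(\Lambda^{(\theta-j)k}r)\leq1$.
  \item If $(y_k)$ is a finite sequence with $\sum_k\big(c^0_k(y_k)+c^1_k(y_k)\big)\leq1$, then $\Norm{\sum_k y_k}{Y_\theta}\leq3$.
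\end{enumerate}
\end{lemma}

Granting these three results, we apply Proposition \ref{prop:main} once at each endpoint:

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_j>e_n(T:X_j\to Y_j)$ and $\eps=(160\Lambda C_X)^{-1}$. We multiply the weight of $Y_j$ by $\eps/r_j$, which multiplies the norm of $Y_\theta$ by $\eps r_0^{\theta-1}r_1^{-\theta}$. After this normalisation, $T(B_{X_j})$ is covered by at most $e^n$ balls of $Y_j$ of radius $\eps$. Hence there are sets $\cC_j\subset Y_j$ with $\#\cC_j\leq e^n$ and
\begin{equation}\label{eq:cover}
  T(10C_XB_{X_j})\subset\cC_j+(16\Lambda)^{-1}B_{Y_j},\qquad j=0,1.
\end{equation}

We claim that if $x^\alpha$, $\alpha\in\cA$, is a finite family of real elements of $B_{X_\theta}$ with
\begin{equation}\label{eq:sep}
  \Norm{Tx^\alpha-Tx^\beta}{Y_\theta}>6C_1^2\qquad(\alpha\neq\beta),
\end{equation}
where the value $\infty$ is allowed, then $\#\cA\leq e^{26n}$.

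Expand each $x^\alpha$ by Lemma \ref{lem:X}(a). The images of the partial sums converge in $Y_0+Y_1$, so every subsequence of them has a further subsequence that converges almost everywhere. By Fatou's lemma, \eqref{eq:sep} persists for the partial sums over $|k|\leq N$ if $N$ is large. We may therefore assume that $x^\alpha=\sum_{|k|\leq N}x^\alpha_k$. From now on, all levels lie in $[-N,N]$.

{\em First elimination.} We apply Proposition \ref{prop:main} with the order of the levels reversed, that is, to the modulars $a_{-k}$ and $c^1_{-k}$, with $\delta=\Lambda^{\theta-1}$. We use convention (ii) if $p_0<p_1=\infty$, and convention (i) otherwise. In the original labelling, the sum in \eqref{eq:hyp} is $u=\sum_k\Lambda^{(1-\theta)k}\xi_k$. Under convention (ii) we have
\begin{equation*}
  |u|\leq\max_k\Lambda^{(1-\theta)k}|\xi_k|,
\end{equation*}
because $|s+s'|\leq\max(|s|,|s'|)$ whenever $ss'\leq0$. Under either convention, Lemma \ref{lem:X}(b) applied to $(\xi_k/4)$ gives $\Norm{u}{X_1}\leq4C_X$. Thus \eqref{eq:hyp} follows from \eqref{eq:cover} and Lemma \ref{lem:Y}(a), with $\cC=\cC_1$.

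We obtain $\cA'\subset\cA$ with $\#\cA'\geq e^{-13n}\#\cA$. Fix $\alpha_0\in\cA'$, and define new modulars on $V$ by
\begin{equation*}
  \tilde a_k(\xi):=\inf\Big\{\sum_{i\leq k}a_i(\xi_i):\ \xi=\sum_{i\leq k}\xi_i\Big\}+c^1_k(T\xi).
\end{equation*}
Since $a_i(\zeta)\leq a_i(2^m\zeta)$ for $m\geq0$, the conclusion \eqref{eq:concl} gives decompositions
\begin{equation}\label{eq:first}
  \frac{x^\alpha-x^{\alpha_0}}{C_1}=\sum_k\tilde x^\alpha_k,\qquad\sum_k\tilde a_k(\tilde x^\alpha_k)\leq1,\qquad\alpha\in\cA'.
\end{equation}

{\em Second elimination.} We apply Proposition \ref{prop:main} to the family \eqref{eq:first}, with the modulars $\tilde a_k$ and $c^0_k$, the parameter $\delta=\Lambda^{-\theta}$, and convention (i). To check the hypothesis, suppose that $\sum_k\tilde a_k(\xi_k)\leq2$. Then $\xi_k=\sum_{i\leq k}\xi_{k,i}$ with $\sum_k\sum_{i\leq k}a_i(\xi_{k,i})\leq3$. For each $m\geq0$, Lemma \ref{lem:X}(b) applies to the sequence $(\xi_{i+m,i}/9)_i$, and hence
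\begin{equation*}
  \Big\|\sum_k\Lambda^{-\theta k}\xi_k\Big\|_{X_0}
  \leq\sum_{m\geq0}\Lambda^{-\theta m}\Big\|\sum_i\Lambda^{-\theta i}\xi_{i+m,i}\Big\|_{X_0}\leq10C_X.
\end{equation*}
Again \eqref{eq:hyp} follows from \eqref{eq:cover} and Lemma \ref{lem:Y}(a), now with $\cC=\cC_0$.

We obtain $\cA''\subset\cA'$ with $\#\cA''\geq e^{-26n}\#\cA$. For $\alpha,\beta\in\cA''$, we have $x^\alpha-x^\beta=C_1^2\sum_k\zeta_k$, where $\zeta_k=\sum_{j\geq k}\zeta_{k,j}$ and
\begin{equation*}
  \sum_k\sum_{j\geq k}\tilde a_j(2^{j-k}\zeta_{k,j})+\sum_k c^0_k(T\zeta_k)\leq1.
\end{equation*}
By \eqref{eq:modsum} with the coefficients $2^{k-j-1}$, and since $c^1_k\leq c^1_j$ for $j\geq k$,
\begin{equation*}
  c^1_k(\tfrac12T\zeta_k)\leq\sum_{j\geq k}c^1_j(2^{j-k}T\zeta_{k,j})\leq\sum_{j\geq k}\tilde a_j(2^{j-k}\zeta_{k,j}).
\end{equation*}
So Lemma \ref{lem:Y}(b) applies to $y_k=\frac12T\zeta_k$ and gives $\Norm{Tx^\alpha-Tx^\beta}{Y_\theta}\leq6C_1^2$. By \eqref{eq:sep}, this forces $\#\cA''\leq1$, and the claim follows.

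Applied to the multiples of a single element, the claim shows that $T(X_\theta)\subset Y_\theta$. Applied to a maximal family with \eqref{eq:sep}, it shows that the images of the real elements of $B_{X_\theta}$ are covered by at most $e^{26n}$ balls of radius $6C_1^2$. Splitting into real and imaginary parts if necessary, we cover $T(B_{X_\theta})$ by at most $e^{52n}\leq2^{80n-1}$ balls of radius $12C_1^2$. In terms of the original norms, this says that
\begin{equation*}
  e_{80n}(T:X_\theta\to Y_\theta)\leq12C_1^2\eps^{-1}r_0^{1-\theta}r_1^\theta.
\end{equation*}
Letting $r_j$ decrease to $e_n(T:X_j\to Y_j)$, we get \eqref{eq:main}.
\end{proof}

\section{Level decompositions of weighted Lebesgue spaces}\label{section 4}

Here we construct the modulars used above, starting with the domain.

\begin{proof}[Proof of Lemma \ref{lem:X}]
Write $p=p_\theta$.

{\em The case $p_0=p_1$.} Let $\Omega_k=\{\Lambda^k\leq v_0/v_1<\Lambda^{k+1}\}$. Put $a_k(\xi)=\Norm{\xi}{X_\theta}^p$ if $\xi$ vanishes outside $\Omega_k$, and $a_k(\xi)=\infty$ otherwise. Here $s^\infty$ means $0$ for $s\leq1$ and $\infty$ for $s>1$. These functions are even and convex. Since $v_j=v_\theta(v_0/v_1)^{\theta-j}$, we have
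\begin{equation*}
  \Lambda^{(j-\theta)k}v_j\leq\Lambda v_\theta\quad\text{on }\Omega_k,\qquad j=0,1.
\end{equation*}
As the sets $\Omega_k$ are disjoint, (b) holds with $C_X=\Lambda$. For (a) we take $x_k=1_{\Omega_k}x$. The same inequality shows that the part of $x$ on $\bigcup_{k<-N}\Omega_k$ tends to zero in $X_0$, and the part on $\bigcup_{k>N}\Omega_k$ tends to zero in $X_1$.

{\em The case $p_0<p_1$.} Now $1<p<\infty$. Let $\kappa=1/p_0-1/p_1$, $\varphi=(v_0/v_1)^{1/\kappa}$ and $u=v_0\varphi^{-1/p_0}$. Then $v_t=u\varphi^{1/p_t}$, so that $\Norm{x}{X_t}=\big\||ux|\big\|_{L^{p_t}(\varphi\,d\mu)}$ for all $t$. Replacing $x$ by $ux$ and $d\mu$ by $\varphi\,d\mu$, we may assume that $v_0=v_1=1$.

Let $h_k=\Lambda^{-k/(p\kappa)}$. Since $p/p_j-1=p\kappa(\theta-j)$, we have
\begin{equation*}
  \Lambda^{(j-\theta)k}h_k=h_k^{p/p_j},\qquad j=0,1.
\end{equation*}
Define the even convex functions
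\begin{equation*}
  a_k(\xi)=\begin{cases}h_{k+1}^{p-1}\int|\xi|\,d\mu,&\text{if }|\xi|\leq h_k\text{ a.e.},\\ \infty,&\text{otherwise.}\end{cases}
\end{equation*}
For (a) we take $x_k=1_{\{h_{k+1}<|x|\leq h_k\}}x$. These functions are bounded and integrable, $a_k(x_k)\leq\int|x_k|^p\,d\mu$, and $\sum_k x_k$ converges in $X_\theta$, hence in $X_0+X_1$.

For (b), write $|\xi_k|=h_ks_k$. Then $0\leq s_k\leq1$, and $S=\sum_k h_k^ps_k$ satisfies $\int S\,d\mu\lesssim1$. If $p_1=\infty$, then $\Lambda^{(1-\theta)k}|\xi_k|=s_k\leq1$, as required. If $p_j<\infty$, then $t_k=h_k^{p/p_j}$ is a non-constant geometric sequence. At every point where $S>0$, we get
\begin{equation*}
  \sum_k\Lambda^{(j-\theta)k}|\xi_k|=\sum_k t_ks_k
  \leq\sum_{t_k\leq S^{1/p_j}}t_k+S^{\frac1{p_j}-1}\sum_{t_k>S^{1/p_j}}t_k^{p_j}s_k\lesssim S^{1/p_j},
\end{equation*}
and the left side vanishes where $S=0$. Integrating the $p_j$th power proves (b).
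\end{proof}

In the target we add one variable, so that the levels become fixed sets for all exponents at once.

\begin{proof}[Proof of Lemma \ref{lem:Y}]
Let $(Y_t)$ have the exponents $q_t$ and the weights $w_t$ on $(\Omega',\mu')$. On $\Omega'\times(0,\infty)$, with the measure $d\mu'(\omega)\,ds$, define
\begin{equation*}
  b_t(\omega,s)=\frac{s^{1/q_t}}{w_t(\omega)}=b_0(\omega,s)^{1-t}b_1(\omega,s)^t.
\end{equation*}
Let $\psi(u)=\sqrt u$ for $u>1$, and $\psi(u)=0$ for $0\leq u\leq1$. For $1\leq q<\infty$,
\begin{equation*}
  \int_0^\infty\psi(us^{-1/q})\,ds=\frac{u^q}{1-\frac1{2q}}\in[u^q,2u^q].
\end{equation*}
For $q=\infty$, this integral is $0$ if $u\leq1$ and $\infty$ otherwise. In all cases, the functional $\rho_t(y)=\iint\psi(|y|/b_t)$ therefore satisfies
\begin{equation}\label{eq:rho}
  \Norm{y}{Y_t}\leq1\ \Rightarrow\ \rho_t(y)\leq2,\qquad\quad\rho_t(y)\leq1\ \Rightarrow\ \Norm{y}{Y_t}\leq1.
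\end{equation}
Let $\Sigma_l=\{\Lambda^l\leq b_1/b_0<\Lambda^{l+1}\}$ and $g_l(y)=\iint_{\Sigma_l}\psi(|y|/b_\theta)$, so that $\sum_l g_l=\rho_\theta$. Each $g_l$ is a modular, since $\psi$ is non-decreasing and $\psi(tu)\leq\sqrt t\,\psi(u)$ for $t\leq1$. We define
\begin{equation*}
  c^0_k(y)=\sum_{l\geq k}g_l(2^{l-k}y),\qquad c^1_k(y)=\sum_{l<k}g_l(2^{k-l}y).
\end{equation*}
These are modulars, and $c^1_k\leq c^1_{k+1}$.

(a) On $\Sigma_l$ we have $b_j=b_\theta(b_1/b_0)^{j-\theta}\leq\Lambda\cdot\Lambda^{(j-\theta)l}b_\theta$. By \eqref{eq:rho},
\begin{equation*}
  \sum_l g_l(\Lambda^{(\theta-j)l}r)\leq\rho_j(\Lambda r)\leq\tfrac14\rho_j(16\Lambda r)\leq\tfrac12.
\end{equation*}
If the index $l$ occurs in the definition of $c^j_k$, then $2^{|k-l|}\Lambda^{(\theta-j)(k-l)}\leq4^{-|k-l|}$ by the choice of $\Lambda$. Hence
\begin{equation*}
  g_l(2^{|k-l|}\Lambda^{(\theta-j)k}r)\leq2^{-|k-l|}g_l(\Lambda^{(\theta-j)l}r).
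\end{equation*}
For fixed $j$ and $l$, the relevant $k$ lie on one side of $l$, so the factors $2^{-|k-l|}$ add up to at most $2$. This proves (a).

(b) Let $y=\sum_k y_k$. Since $\sum_k2^{-|k-l|}\leq3$, the bound \eqref{eq:modsum} gives $g_l(y/3)\leq\sum_k g_l(2^{|k-l|}y_k)$. Summing over $l$, we get $\rho_\theta(y/3)\leq1$, and \eqref{eq:rho} finishes the proof.
\end{proof}

\section{The proof of the Key Proposition \ref{prop:main}}\label{section 5}

Throughout this section, the assumptions of Proposition \ref{prop:main} are in force. Shifting the indices only rescales $\cC$, so we may assume that they run from $1$ to $K$.

When a covering of the sums $T(\sum_j\delta^j\xi_j)$ is used to locate a single term $T\xi_k$, the later terms act as an unknown perturbation. We build this perturbation into the size of the error by setting, for $y\in W$,
\begin{equation*}
  d_k(y):=\inf\Big\{c_k\Big(y+\sum_{j>k}\delta^{j-k}T\eta_j\Big)+\sum_{j>k}2^{k-j}a_j(\eta_j):\ \eta_j\in V\Big\}.
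\end{equation*}
Then $d_k(0)=0$, and \eqref{eq:modsum} implies
\begin{equation}\label{eq:d}
  d_k\big(\tfrac12(y-y')\big)\leq d_k(y)+d_k(y').
\end{equation}

Let $F$ be a non-empty finite subset of $\{\xi\in V:a_k(\xi)\leq1\}$. We denote by $m_k(F)$ the infimum of the masses $\nu(W)$ of finitely supported positive measures on $W$ with
\begin{equation}\label{eq:m}
  \int\exp\big(-n\,d_k(T\xi-z)\big)\,d\nu(z)\geq\exp\big(-4n\,a_k(\xi)\big)\qquad(\xi\in F).
\end{equation}
We denote by $M_k(F)$ the corresponding infimum for the condition
\begin{equation}\label{eq:M}
  \int\exp\big(-n\,d_k(\tfrac12(T\xi-z))\big)\,d\nu(z)\geq\exp\big(-8n\,a_k(\xi)\big)\qquad(\xi\in F).
\end{equation}
Both numbers are positive. They are finite, since the counting measure of $T(F)$ satisfies both conditions. The first step is to pass from these weighted coverings to weighted packings:

\begin{lemma}\label{lem:dual}
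Suppose that each $\xi\in F$ is written as $\xi=\xi^+-\xi^-$ with $a_k(\xi^\pm)\leq a_k(\xi)$, and let $F^\pm=\{\xi^\pm:\xi\in F\}$. Then there are $G\in\{F^+,F^-\}$ and $\pi:G\to[0,\infty)$ such that
\begin{align}
  \sum_{\xi\in G}\pi(\xi)\exp\big(-n\,d_k(T\xi-z)\big)&\leq1\qquad\text{for all }z\in W,\label{eq:pack1}\\
  \sum_{\xi\in G}\pi(\xi)\exp\big(-4n\,a_k(\xi)\big)&\geq M_k(F)^{1/2}.\label{eq:pack2}
\end{align}
\end{lemma}

\begin{proof}
If $\nu^\pm$ satisfy \eqref{eq:m} for $F^\pm$, then by \eqref{eq:d} the image of $\nu^+\otimes\nu^-$ under $(z^+,z^-)\mapsto z^+-z^-$ satisfies \eqref{eq:M} for $F$. Thus $M_k(F)\leq m_k(F^+)m_k(F^-)$, and we can choose $G$ with $m:=m_k(G)\geq M_k(F)^{1/2}$.

In $\R^G$, consider the vectors
\begin{equation*}
  f_z(\xi)=\exp\big(-n\,d_k(T\xi-z)\big),\qquad f(\xi)=\exp\big(-4n\,a_k(\xi)\big)>0.
\end{equation*}
The convex hull of $\{f_z:z\in W\}$ does not meet the open convex set of vectors that exceed $f/m$ in every coordinate. Indeed, a common point would give a measure of mass less than $m$ satisfying \eqref{eq:m} for $G$. A separating functional $\pi\neq0$ is bounded below on the open set, so $\pi\geq0$, and it satisfies $\langle\pi,f_z\rangle\leq\langle\pi,f\rangle/m$ for all $z$. It remains to normalise $\pi$ so that $\langle\pi,f\rangle=m$.
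\end{proof}

Next, packings at the different levels can be multiplied together:

\begin{lemma}\label{lem:chain}
For any non-empty finite sets $F_k\subset\{a_k\leq1\}$, we have
\begin{equation*}
  \prod_{k=1}^KM_k(F_k)\leq e^{6n}.
\end{equation*}
\end{lemma}

\begin{proof}
We construct a finite tree of sequences $\xi=(\xi_1,\dots,\xi_K)$ with $a_k(\xi_k)\leq1$. Each sequence divides $\{1,\dots,K\}$ into consecutive {\em blocks}: a block ends as soon as the sum of $a_k(\xi_k)$ over it is at least $1$, or when $k=K$. The sum over each block is then at most $2$. Let $b(k)$ be the number of the block containing $k$, and let $u_k$ be the sum of $\delta^j\xi_j$ over the indices $j<k$ in that block. Both $b(k)$ and $u_k$ are determined by $\xi_1,\dots,\xi_{k-1}$.

Suppose that $\xi_1,\dots,\xi_{k-1}$ have been chosen. We split each $\eta\in F_k$ by setting $\eta^+=\eta$ and $\eta^-=0$ under convention (i), and
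\begin{equation*}
  \eta^+=1_{\{\eta u_k\leq0\}}\eta,\qquad\eta^-=-1_{\{\eta u_k>0\}}\eta
\end{equation*}
under convention (ii). Lemma \ref{lem:dual} provides a set $G_k$ and a function $\pi_k$, both depending on $\xi_1,\dots,\xi_{k-1}$, and we let $\xi_k$ range over $G_k$. Under convention (ii) we have $\xi_ku_k\leq0$. Hence, under either convention, the restriction of $\xi$ to a block, extended by zeros, is admissible.

For a complete sequence, put $\pi(\xi)=\prod_k\pi_k(\xi_k)$ and $A(\xi)=\sum_k a_k(\xi_k)$. Summing over $\xi_K,\xi_{K-1},\dots,\xi_1$ in this order and using \eqref{eq:pack2}, we get
\begin{equation}\label{eq:lower}
  \sum_\xi\pi(\xi)e^{-4nA(\xi)}\geq\prod_kM_k(F_k)^{1/2}.
\end{equation}

We now bound the left side from above. If $\xi$ has $B$ blocks, then $A(\xi)\geq B-1$. Let $U^b$ be the sum of $\delta^j\xi_j$ over the $b$th block. By \eqref{eq:hyp}, we can choose $z^b\in\cC$ with
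\begin{equation*}
  \sum_k c_k\big(\delta^{-k}(TU^b-z^b)\big)\leq1.
\end{equation*}
We call $(z^1,\dots,z^B)$ the {\em label} of $\xi$.

Fix a label $\lambda=(z^1,\dots,z^B)$, and set $z^b=0$ for $b>B$. For every sequence in the tree, define
\begin{equation*}
  z_k=\delta^{-k}\big(z^{b(k)}-Tu_k\big),\qquad D_\lambda(\xi)=\sum_k d_k(T\xi_k-z_k).
\end{equation*}
Since $z_k$ depends only on $\lambda$ and $\xi_1,\dots,\xi_{k-1}$, we may again sum over $\xi_K,\dots,\xi_1$, now using \eqref{eq:pack1}, to get
\begin{equation}\label{eq:upper}
  \sum_\xi\pi(\xi)e^{-nD_\lambda(\xi)}\leq1.
\end{equation}

Suppose that $\xi$ has the label $\lambda$. In the definition of $d_k(T\xi_k-z_k)$, take $\eta_j=\xi_j$ for the indices $j>k$ in the block of $k$, and $\eta_j=0$ for the others. Then
\begin{equation*}
  T\xi_k-z_k+\sum_{j>k}\delta^{j-k}T\eta_j=\delta^{-k}\big(TU^{b(k)}-z^{b(k)}\big),
\end{equation*}
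and therefore
\begin{equation*}
  D_\lambda(\xi)\leq B+\sum_k\sum_{j>k}2^{k-j}a_j(\xi_j)\leq B+A(\xi).
\end{equation*}
It follows that
\begin{equation*}
  -4A(\xi)\leq-D_\lambda(\xi)+B-3A(\xi)\leq-D_\lambda(\xi)+3-2B.
\end{equation*}
By \eqref{eq:upper}, the sequences with the label $\lambda$ contribute at most $e^{n(3-2B)}$ to the left side of \eqref{eq:lower}. There are at most $e^{nB}$ labels of length $B$, so that
\begin{equation*}
  \prod_kM_k(F_k)^{1/2}\leq\sum_{B\geq1}e^{n(3-B)}\leq e^{3n}.\qedhere
\end{equation*}
\end{proof}

Finally, we cover one level at a time and carry the perturbations over to the later levels:

\begin{proof}[Proof of Proposition \ref{prop:main}]
We recursively construct finitely supported measures $\nu_1,\dots,\nu_K$ on $W$. At the same time, for $\alpha\in\cA$ and $z_i\in\supp\nu_i$, we construct vectors $\xi_k$ depending on $(\alpha,z_1,\dots,z_{k-1})$, and vectors $\eta_{k,j}$ $(j>k)$ depending on $(\alpha,z_1,\dots,z_k)$.

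At step $k$, put
\begin{equation}\label{eq:carry}
  \xi_k^*=\tfrac18x^\alpha_k-2\sum_{i<k}\delta^{k-i}\eta_{i,k},\qquad
  \xi_k=\begin{cases}\xi_k^*,&\text{if }a_k(\xi_k^*)\leq1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $F_k$ be the finite set of all values of $\xi_k$. Choose $\nu_k$ satisfying \eqref{eq:M} for $F_k$, with $\nu_k(W)\leq2^{1/K}M_k(F_k)$. For $z_k\in\supp\nu_k$, let $D_k=d_k(\frac12(T\xi_k-z_k))\in[0,\infty]$, and choose $\eta_{k,j}$ with
\begin{equation}\label{eq:eta}
  c_k\Big(\tfrac12(T\xi_k-z_k)+\sum_{j>k}\delta^{j-k}T\eta_{k,j}\Big)+\sum_{j>k}2^{k-j}a_j(\eta_{k,j})\leq D_k+\frac1K.
\end{equation}
This completes the recursion. By Lemma \ref{lem:chain}, the measure $\nu=\nu_1\otimes\dots\otimes\nu_K$ has mass at most $2e^{6n}$.

Write $D=\sum_kD_k$ and $A=\sum_k a_k(\xi_k)$. These are functions of $\alpha$ and $z=(z_1,\dots,z_K)$. We have
\begin{equation*}
  \xi_k^*=\tfrac12\cdot\tfrac14x_k^\alpha-\sum_{l=1}^{k-1}2^{-l-1}\cdot4(2\delta)^l\eta_{k-l,k},
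\end{equation*}
and $2(2\delta)^{l/2}\leq\frac1{100}2^{-l}$ for $l\geq1$. So \eqref{eq:modsum} and \eqref{eq:mod} give
\begin{equation*}
  a_k(\xi_k^*)\leq\tfrac12a_k(x_k^\alpha)+\tfrac1{100}\sum_{i<k}2^{i-k}a_k(\eta_{i,k}).
\end{equation*}
Summing over $k$ and using \eqref{eq:eta}, we find that
\begin{equation}\label{eq:budget}
  A\leq\sum_k a_k(\xi_k^*)\leq\frac12+\frac{D+1}{100}.
\end{equation}

Fix $\alpha$. Since $\xi_k$ does not depend on $z_k$, the condition \eqref{eq:M} says that
\begin{equation*}
  \int\exp\big(8n\,a_k(\xi_k)-nD_k\big)\,d\nu_k(z_k)\geq1
\end{equation*}
for every choice of $z_1,\dots,z_{k-1}$. Integrating over $z_K,\dots,z_1$ in this order yields $\int e^{n(8A-D)}\,d\nu\geq1$. The integrand vanishes where $D=\infty$, because $A\leq K$. Elsewhere $8A-D\leq5-D/2$ by \eqref{eq:budget}. Hence $\int e^{-nD/2}\,d\nu\geq e^{-5n}$, and
\begin{equation*}
  \nu\{z:D(\alpha,z)\leq26\}\geq e^{-5n}-e^{-13n}\cdot2e^{6n}\geq\tfrac12e^{-5n}.
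\end{equation*}
This holds for every $\alpha$, with the same measure $\nu$. Summing over $\alpha$ and dividing by the mass of $\nu$, we find a single $z$ for which the set $\cA'=\{\alpha:D(\alpha,z)\leq26\}$ satisfies
\begin{equation*}
  \#\cA'\geq\tfrac14e^{-11n}\#\cA\geq e^{-13n}\#\cA.
\end{equation*}

Fix this $z$ and let $\alpha\in\cA'$. The right side of \eqref{eq:budget} is then less than $1$, so $\xi_k=\xi_k^*$ for all $k$. Define
\begin{equation*}
  \zeta^\alpha_{k,k}=\tfrac12\xi_k,\qquad\zeta^\alpha_{k,j}=\delta^{j-k}\eta_{k,j}\quad(j>k),\qquad\zeta^\alpha_k=\sum_{j\geq k}\zeta^\alpha_{k,j}.
\end{equation*}
By \eqref{eq:carry}, the terms $\eta_{k,j}$ cancel in the total sum, and $\sum_k\zeta^\alpha_k=\frac1{16}x^\alpha$. Since $2\delta\leq\frac14$, the bounds \eqref{eq:mod}, \eqref{eq:eta} and \eqref{eq:budget} give
\begin{equation*}
  \sum_k\sum_{j\geq k}a_j(2^{j-k}\zeta^\alpha_{k,j})+\sum_k c_k\big(T\zeta^\alpha_k-\tfrac12z_k\big)\leq A+D+1\leq28.
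\end{equation*}
The points $z_k$ are the same for all $\alpha\in\cA'$, so they cancel in differences. For $\alpha,\beta\in\cA'$, it follows from \eqref{eq:modsum} that the vectors $\frac12(\zeta^\alpha_{k,j}-\zeta^\beta_{k,j})$ satisfy \eqref{eq:concl} with $56$ in place of $1$. Dividing them by $56^2$, we obtain the proposition with $C_1=32\cdot56^2$.
\end{proof}

\section{Operators between Lions--Peetre spaces}\label{section 6}

Our first application shows that no lattice structure is needed once the endpoint spaces are themselves interior points of a real interpolation scale. For a Banach couple $\bar A=(A_0,A_1)$, let $\bar A_{\sigma,p}$ be the Lions--Peetre space, and let $J$ and $K$ be Peetre's functionals. We use the two discrete descriptions of this space:

\begin{theorem}[\cite{BL}, Lemmas 3.1.3 and 3.2.3, Theorem 3.3.1]\label{thm:JK}
Let $\sigma\in(0,1)$ and $p\in[1,\infty]$. With constants depending only on $\sigma$ and $p$, the norm of $x$ in $\bar A_{\sigma,p}$ is comparable to each of the quantities
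\begin{equation*}
  \big\|\big(2^{-i\sigma}K(2^i,x)\big)_{i}\big\|_{\ell^p},\qquad
  \inf\Big\{\big\|\big(2^{-i\sigma}J(2^i,u_i)\big)_{i}\big\|_{\ell^p}:\ x=\sum_{i\in\Z}u_i\Big\},
\end{equation*}
where $u_i\in A_0\cap A_1$ and the series converges in $A_0+A_1$.
\end{theorem}

With the vector-valued case of Theorem \ref{thm:main}, this gives:

\begin{theorem}\label{thm:LP}
Let $\bar A$ and $\bar B$ be arbitrary Banach couples. For $j=0,1$, let $\sigma_j,\tau_j\in(0,1)$, $p_j\in[1,\infty)$ and $q_j\in[1,\infty]$. Let $\sigma_t$, $\tau_t$, $1/p_t$ and $1/q_t$ be affine in $t\in[0,1]$, and put
\begin{equation*}
  X_t=\bar A_{\sigma_t,p_t},\qquad Y_t=\bar B_{\tau_t,q_t}.
\end{equation*}
Then \eqref{eq:main} holds for every linear $T:X_0+X_1\to Y_0+Y_1$ that is bounded from $X_j$ to $Y_j$ for $j=0,1$. The constant depends only on $\theta$ and the parameters $\sigma_j,\tau_j,p_j,q_j$.
\end{theorem}

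\begin{proof}
Let $(\mathcal X_t)$ be the vector-valued Lebesgue scale over the counting measure with the exponents $p_t$, the weights $2^{-i\sigma_t}$ and the spaces $(A_0\cap A_1,J(2^i,\cdot))$. Let $(\mathcal Y_t)$ be the one with the exponents $q_t$, the weights $2^{-i\tau_t}$ and the spaces $(B_0+B_1,K(2^i,\cdot))$. By Theorem \ref{thm:JK}, the map $Qu=\sum_iu_i$ is bounded from $\mathcal X_t$ to $X_t$, with $B_{X_t}\subset CQ(B_{\mathcal X_t})$. By the same theorem, the constant sequence $Ry=(y)_{i\in\Z}$ defines an isomorphic embedding of $Y_t$ into $\mathcal Y_t$.

The centres of a covering can be moved into the covered set by doubling the radius. Hence $e_n(T:X_t\to Y_t)$ is comparable to $e_n(RTQ:\mathcal X_t\to\mathcal Y_t)$ for every $n$ and $t\in\{0,\theta,1\}$. It remains to apply case (2) of Theorem \ref{thm:main} to $RTQ$.
\end{proof}

This covers Lorentz spaces, and Besov spaces with a fixed integrability exponent. Since $S^p=(S^1,S^\infty)_{1-1/p,p}$, it also gives Theorem \ref{thm:main 1} for the Schatten classes with exponents in $(1,\infty)$, with a constant depending on $\theta$ and all four exponents.

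\begin{remark}
There is no conflict with \cite{EN}, because here the second indices are interpolated along with the first ones. They cannot be chosen freely. For example, let $\bar A=\bar B$ be the couple of the spaces $\ell^1_N$ with the weights $1$ and $2^i$. Uniformly in $N$, the space $\bar A_{\sigma,p}$ is $\ell^p_N$ with the weight $2^{i\sigma}$. The identity from $\bar A_{\sigma_j,1}$ to $\bar A_{\sigma_j,\infty}$ has $e_N\lesssim1/N$ by \cite{Sch}. In contrast, the identity of $\bar A_{\sigma_\theta,r}$ has $e_{\lambda N}\geq2^{-\lambda}$ for every $r$ and every integer $\lambda\geq1$, by comparison of volumes.
\end{remark}

\section{Operators on spaces with Muckenhoupt weights}\label{section 7}

In this section, $L^p(w)$ has the norm $(\int_{\R^d}|f|^pw)^{1/p}$. For $1<p<\infty$, a weight belongs to $A_p(\R^d)$ if
\begin{equation*}
  \sup_Q\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{-\frac1{p-1}}\Big)^{p-1}<\infty,
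\end{equation*}
where $Q$ runs over the cubes. Let $\Theta$ be the collection of all spaces $L^p(w)$ with $1<p<\infty$ and $w\in A_p(\R^d)$. Using the reverse H\"older inequality, Hyt\"onen and Lappas showed that every segment in $\Theta$ can be prolonged:

\begin{proposition}[\cite{HL2}, Lemma 5.1 with $m=s_1=1$; see also \cite{HL1}]\label{prop:HL}
Given $L^q(v),L^r(w)\in\Theta$, there are $L^p(u)\in\Theta$ and $\theta\in(0,1)$ such that
\begin{equation*}
  \frac1r=\frac{1-\theta}p+\frac\theta q,\qquad w^{\frac1r}=u^{\frac{1-\theta}p}v^{\frac\theta q}.
\end{equation*}
\end{proposition}

They deduced that compactness on one space of $\Theta$ implies compactness on all of them. Theorem \ref{thm:main} adds a rate to this:

\begin{theorem}\label{thm:Ap}
Let $T$ be a linear operator, defined on the linear span of the spaces in $\Theta$ and bounded on each of them. For any $X,Z\in\Theta$, there are $Y\in\Theta$, $\theta\in(0,1)$ and $C<\infty$, all independent of $T$, such that
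\begin{equation*}
  e_{80n}(T:Z\to Z)\leq C\,\Norm{T}{Y\to Y}^{1-\theta}\,e_n(T:X\to X)^\theta\qquad(n\geq1).
\end{equation*}
In particular, each of the following properties holds on {\bf all} spaces in $\Theta$ as soon as it holds on {\bf some} space in $\Theta$:
\begin{enumerate}[(1)]
  \item $e_n(T)=O(n^{-\gamma})$ for some $\gamma>0$;
  \item $e_n(T)=O(n^{-\gamma})$ for every $\gamma>0$;
  \item $e_n(T)=O(\exp(-cn^{\gamma_0}))$ for some $c>0$, where $\gamma_0\in(0,1]$ is fixed.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=L^q(v)$ and $Z=L^r(w)$, and take $Y=L^p(u)$ and $\theta$ from Proposition \ref{prop:HL}. The scalar Lebesgue scale with the exponents $p,q$ and the weights $u^{1/p},v^{1/q}$ passes through $Y$, $Z$ and $X$ at $t=0$, $\theta$ and $1$. Using it as both the domain and the target in Theorem \ref{thm:main}, we obtain the inequality. For non-increasing sequences, each of the properties (1)--(3) is preserved under taking a positive power and under dilating the index by a fixed factor.
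\end{proof}

The exponent $\gamma_0$ in (3) is the same on all spaces. This depends on \eqref{eq:main} having only a constant factor in the index, also for rapidly decreasing entropy numbers.

\section{Commutators of Riesz transforms}\label{section 8}

Let $R_j$ be a Riesz transform on $\R^d$ with $d\geq2$, and let $[b,R_j]f=bR_jf-R_j(bf)$. We need one weighted and one unweighted result about this operator:

\begin{theorem}[\cite{ABKP} and \cite{JW}]\label{thm:JW}
Let $b\in\BMO(\R^d)$. Then $[b,R_j]$ is bounded on every space in $\Theta$. For $d<r<\infty$, it belongs to the Schatten class $S^r(L^2(\R^d))$ if and only if $b$ belongs to the homogeneous Besov space $\dot B^{d/r}_{r,r}(\R^d)$.
\end{theorem}

Theorem \ref{thm:Ap} transfers information both from $L^2(\R^d)$ and back to it, so we obtain a characterisation on every weighted space:

\begin{theorem}
Let $b\in\BMO(\R^d)$, $1<p<\infty$ and $w\in A_p(\R^d)$. The following are equivalent:
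\begin{enumerate}[(1)]
  \item $e_n([b,R_j]:L^p(w)\to L^p(w))=O(n^{-\gamma})$ for some $\gamma>0$;
  \item $b\in\dot B^{d/r}_{r,r}(\R^d)$ for some $r\in(d,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the first part of Theorem \ref{thm:JW} and by Theorem \ref{thm:Ap}, condition (1) is equivalent to the same condition on $L^2(\R^d)$. A non-increasing sequence is $O(n^{-\gamma})$ for some $\gamma>0$ exactly when it belongs to $\ell^r$ for some $r\in(d,\infty)$. On a Hilbert space, the entropy numbers of an operator belong to $\ell^r$ if and only if its singular values do (see \cite{CS}). The second part of Theorem \ref{thm:JW} now gives the equivalence with (2).
\end{proof}

It would be interesting to know whether \eqref{eq:main} holds for all couples of Banach function lattices, for which the qualitative theorem is known \cite{CK}. Our argument uses that the size of a function is a sum over its levels, and we do not know a substitute for this in a general lattice.

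\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. J. Bagby, D. S. Kurtz and C. P\'erez, Weighted estimates for commutators of linear operators, {\em Studia Math.} 104 (1993).

\bibitem{Ber} T. Berger, {\em Rate distortion theory}, Prentice-Hall, 1971.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\em Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CS} B. Carl and I. Stephani, {\em Entropy, compactness and the approximation of operators}, Cambridge University Press, 1990.

\bibitem{CFM} F. Cobos, P. Fern\'andez-Mart\'inez and A. Mart\'inez, Interpolation of the measure of non-compactness by the real method, {\em Studia Math.} 135 (1999).

\bibitem{CP} F. Cobos and J. Peetre, Interpolation of compactness using Aronszajn--Gagliardo functors, {\em Israel J. Math.} 68 (1989).

\bibitem{Cw} M. Cwikel, Real and complex interpolation and extrapolation of compact operators, {\em Duke Math. J.} 65 (1992).

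\bibitem{CK} M. Cwikel and N. J. Kalton, Interpolation of compact operators by the methods of Calder\'on and Gustavsson--Peetre, {\em Proc. Edinburgh Math. Soc.} 38 (1995).

\bibitem{CR} M. Cwikel and R. Rochberg, Nigel Kalton and complex interpolation of compact operators, arXiv:1410.4527.

\bibitem{EN} D. E. Edmunds and Yu. Netrusov, Entropy numbers and interpolation, {\em Math. Ann.} 351 (2011).

\bibitem{ET} D. E. Edmunds and H. Triebel, {\em Function spaces, entropy numbers, differential operators}, Cambridge University Press, 1996.

\bibitem{HL1} T. Hyt\"onen and S. Lappas, Extrapolation of compactness on weighted spaces, {\em Rev. Mat. Iberoam.} 39 (2023).

\bibitem{HL2} T. Hyt\"onen and S. Lappas, Extrapolation of compactness on weighted spaces: bilinear operators, arXiv:2012.10407.

\bibitem{JW} S. Janson and T. H. Wolff, Schatten classes and commutators of singular integral operators, {\em Ark. Mat.} 20 (1982).

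\bibitem{Kr} M. A. Krasnosel'skii, On a theorem of M. Riesz, {\em Soviet Math. Dokl.} 1 (1960).

\bibitem{Lov} L. Lov\'asz, On the ratio of optimal integral and fractional covers, {\em Discrete Math.} 13 (1975).

\bibitem{Mar} J. J. Mar\'in, The bounded approximation property in Banach function lattices, interpolation of the essential norm, and applications, arXiv:2611.14807.

\bibitem{MdS} M. Masty{\l}o and E. Brandani da Silva, A multilinear Zafran theorem for the measure of noncompactness of operators, arXiv:2607.09942.

\bibitem{MS} M. Masty{\l}o and R. Szwedek, Interpolation of $s$-numbers and entropy numbers of operators, {\em Banach J. Math. Anal.} 13 (2019).

\bibitem{MP} R. J. McEliece and E. C. Posner, Hide and seek, data storage, and entropy, {\em Ann. Math. Statist.} 42 (1971).

\bibitem{MO} J. Musielak and W. Orlicz, On modular spaces, {\em Studia Math.} 18 (1959).

\bibitem{Pee} J. Peetre, $\eps$-entropie, $\eps$-capacit\'e et espaces d'interpolation, {\em Ricerche Mat.} 17 (1968).

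\bibitem{Pie} A. Pietsch, {\em Operator ideals}, North-Holland, 1980.

\bibitem{Sch} C. Sch\"utt, Entropy numbers of diagonal operators between symmetric Banach spaces, {\em J. Approx. Theory} 40 (1984).

\bibitem{Sz15} R. Szwedek, On interpolation of the measure of non-compactness by the complex method, {\em Q. J. Math.} 66 (2015).

\bibitem{Sz18} R. Szwedek, Geometric interpolation of entropy numbers, {\em Q. J. Math.} 69 (2018).

\bibitem{Tri} H. Triebel, Interpolationseigenschaften von Entropie- und Durchmesseridealen kompakter Operatoren, {\em Studia Math.} 34 (1970).

\end{thebibliography}

\end{document}
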